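# Two Slow Ways to Untangle a Braid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dehornoy's handle reduction and Wiest's relaxation algorithm untangle braids by local moves. Both are very fast in experiments, and both have been conjectured to run in quadratic time when the number of strands is fixed. We disprove both conjectures. On seven or more strands, relaxation can take exponentially many steps, which matches the upper bound. On four or more strands, handle reduction can take cubically many steps, in whatever order the handles are reduced.

## 1. Introduction

In this paper we ask how long it takes to untangle a braid by local moves. Bar-Natan, Dancso, and van der Veen [BDV] recover a braid from its Over-then-Under form by repeatedly extracting a crossing that makes the form simpler. They record an example of Wiest's in which this produces 13 letters where 11 would do. Behind the example lies an older question: does an algorithm that makes whichever simplification is at hand always waste only a little?

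For two well-known algorithms the answer has been conjectured to be yes. One is Dehornoy's *handle reduction* [De1] of 1997, which slides a piece of strand over or under part of a diagram. The other is Wiest's *relaxation* [Wi] of 2002, which, like extraction, simplifies a system of arcs in a punctured disc. We recall both in Section 2.

In Section 3 we show that **relaxation takes exponential time**. We give 7-strand words of length $16m+4$ on which it makes at least $F_{2m+2}/3$ moves, where $F_k$ is the $k$th Fibonacci number.

In Section 4 we show that **handle reduction is not quadratic**. We give 4-strand words of length $16m$ for which every complete sequence of handle reductions has more than $2m^3$ steps. We do not decide whether handle reduction is polynomial.

Section 5 comments on variants of the two algorithms, Section 6 works out an example, and Section 7 discusses earlier work and what remains open.

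Throughout, $B_n$ is the braid group with Artin generators $\sigma_1,\ldots,\sigma_{n-1}$, and $n$ is fixed while the length $\ell$ of the input word grows.

## 2. Two Algorithms and Two Conjectures

**Definition 2.1.** Place $n$ punctures on the horizontal diameter of a disc. We call this diameter the *axis*; the punctures cut it into $n+1$ *segments*. Let $E$ be the union of $n-1$ vertical chords, one between each two consecutive punctures. The *curve diagram* $\Lambda$ of a braid is the result of dragging $E$ along as the punctures perform the braid. It is considered up to isotopies fixing the boundary and the punctures.

The axis cuts $\Lambda$ into upper and lower arcs, and $\Lambda$ is *tight* if no arc has both ends on the same segment. We use the standard facts that a diagram can be made tight by removing bigons, and that its tight position is unique up to isotopies preserving the axis [DDRW]. The *complexity* $\|\Lambda\|$ is the number of intersections with the axis in tight position.

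**Definition 2.2.** A *semicircular move* takes one puncture through the upper or the lower half-disc and returns it to the axis at a different place in the order of the punctures. We call it an *upper* or a *lower* move accordingly. As a braid it is $(\sigma_i\sigma_{i+1}\cdots\sigma_j)^{\pm1}$ or $(\sigma_j\cdots\sigma_{i+1}\sigma_i)^{\pm1}$. Its *gain* is the amount by which it lowers the complexity.

The *relaxation algorithm* starts from the curve diagram of its input and applies a move of largest gain, again and again, until it reaches $E$. The inverses of the moves, in reverse order, spell the output word.

Wiest proved that the algorithm terminates, the complexity dropping at each step. He expected it to run in quadratic time, and conjectured the following.

**Conjecture 2.3** ([Wi, Conjecture 3.1]). *For each $n$ there is a constant $c(n)$ such that on inputs of length $\ell$, the output has length at most $c(n)\ell$.*

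**Definition 2.4.** A *$\sigma_i$-handle* is a subword $\sigma_i^{e}v\sigma_i^{-e}$, where $e=\pm1$ and all letters of $v$ have index greater than $i$. It is *permitted* if $v$ contains no $\sigma_{i+1}$-handle. To *reduce* a permitted handle, delete its first and last letters and make the substitution
$$\sigma_{i+1}^{\pm1}\ \longmapsto\ \sigma_{i+1}^{-e}\,\sigma_i^{\pm1}\,\sigma_{i+1}^{e}$$
throughout $v$. *Handle reduction* reduces permitted handles until no handle is left.

In the original version [De1], $v$ may also contain letters of index less than $i-1$. Our results hold for both versions.

Dehornoy proved that every sequence of reductions ends after at most $2^{n^4\ell}$ steps. The truth was expected to be far smaller.

**Conjecture 2.5** ([De1]; see [DDRW, Chapter XVI]). *For each $n$, handle reduction runs in time $O(\ell^2)$ on words of length $\ell$.*

## 3. The Case of Relaxation

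Set
$$\gamma=(\sigma_2\sigma_1\sigma_3\sigma_2)^{-1}(\sigma_4\sigma_3\sigma_5\sigma_4),\qquad \beta_m=\gamma^m\,\sigma_6\sigma_5^2\sigma_6\,\gamma^{-m}.$$
The word $\beta_m$ has length $16m+4$. We number the Fibonacci numbers so that $F_0=0$ and $F_1=1$.

**Theorem 3.1.** *For every $n\ge7$, and however ties are broken, the relaxation algorithm makes at least $F_{2m+2}/3$ moves on $\beta_m\in B_n$. Hence Conjecture 2.3 is false for every $n\ge 7$.*

**Discussion 3.2.** The first six strands of $\beta_m$ travel in three parallel pairs. The efficient way to undo $\beta_m$ is to move whole pairs. But a semicircular move takes only one puncture, and moving half of a pair gains almost nothing. So the algorithm always prefers to move the seventh puncture, and ends up following the exponentially long path that this puncture takes when the other six stand still. To prove this we need to know the gain of every move.

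**Definition 3.3.** A *cap* of a puncture $p$ in a tight diagram is an upper or lower arc that joins the two segments adjacent to $p$.

Fix a curve diagram $\Lambda$ and a puncture $p$. Push the axis slightly down off $p$. This gives a line $L$ through the other $n-1$ punctures, which cut it into $n$ *sides*. Let $H$ be the part of the disc above $L$, so that $p$ is the only puncture in the interior of $H$. Remove all unpunctured bigons between $\Lambda$ and $L$. Then any arc of $\Lambda\cap H$ with both ends on one side encloses $p$.

For a side $J$, let $d(J)$ be the number of arcs of $\Lambda\cap H$ that separate $p$ from all of $J$ within $H$. Let $\Lambda_J$ be the diagram obtained by moving $p$ through $H$ onto $J$, with $L$ as the new axis. The route does not matter, as $H$ is a disc. For one side, $\Lambda_J$ is $\Lambda$ itself. The other sides give the results of all the upper moves of $p$.

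**Lemma 3.4** (Landing). *For every side $J$:*

1. *$\|\Lambda_J\|=|\Lambda\cap L|+2d(J)$, and $p$ has exactly $d(J)$ lower caps in $\Lambda_J$.*
2. *If $p$ has $c\ge1$ upper caps in $\Lambda_J$, then $d(J)=0$, and $d(J')\ge c$ for every other side $J'$.*

*The same holds with "upper" and "lower" exchanged throughout the construction.*

*Proof.* The regions of $H\setminus\Lambda$ are the vertices of a tree whose edges are the arcs. The regions that touch $J$ form a subtree, at distance $d(J)$ from the region of $p$. So we can move $p$ onto $J$ along a path that crosses each separating arc once and crosses no other arc. The separating arcs are pushed ahead of $p$. Each becomes two upper arcs and one lower cap, adding two intersections with the axis.

We check that the resulting picture is tight.

- A separating arc has no end on $J$, so each of its two upper pieces has exactly one end on $J$.
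- An arc in $H$ with both ends on one side $J'\ne J$ encloses $p$, so it was a separating arc.
- An arc in $H$ with both ends on $J$ encloses $p$ and was not crossed. So $p$ lands between its ends, and it becomes an upper cap.
- No other arc, above or below $L$, had both ends on one side.

This proves (1). It also shows that the upper caps of $p$ in $\Lambda_J$ are exactly the arcs in $H$ with both ends on $J$. Each of these separates $p$ from every other side. If there is at least one, then the region of $p$ is the region inside the innermost one, and this region touches $J$. This proves (2). ∎

In particular, the gain of an upper move of $p$ is at most twice the number of lower caps of $p$, and vice versa. Also, no puncture has both upper and lower caps.

Now let $n\geq 7$, and call the seventh puncture $z$. The segments joining punctures 1 and 2, punctures 3 and 4, and punctures 5 and 6 are the *bonds*. A *walk* of length $N$ is a sequence of $N$ semicircular moves of $z$, alternately upper and lower, none of which lands on a bond. If $n>7$ we also require that none lands to the right of the eighth puncture.

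**Lemma 3.5** (Retracing). *Let $E=\Lambda_0,\Lambda_1,\ldots,\Lambda_N$ be the diagrams along a walk. For $2\le t\le N$, the only move of largest gain at $\Lambda_t$ is the one that undoes the $t$th move. Hence the algorithm makes at least $N$ moves on $\Lambda_N$.*

*Proof.* We first rule out the punctures other than $z$. The walk can be realized by an isotopy that fixes the bonds and all segments to the right of the eighth puncture. Each of these segments meets $E$ at most once, so it meets $\Lambda_t$ at most once. Every puncture other than $z$ is adjacent to one of them, so it has at most one cap. Its moves therefore gain at most 2.

Next we claim that for $t\geq 1$, the puncture $z$ has at least two caps in $\Lambda_t$, in the half-disc not used by the $t$th move. The first move takes $z$ to a side lying left of puncture 5. Two chords of $E$ separate $z$ from that side: the one between punctures 5 and 6, and the one between punctures 6 and 7. So the claim for $t=1$ follows from part (1) of the Landing Lemma.

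Suppose the claim holds for $t-1$, and say the $t$th move is an upper move from side $J$ to side $J'$. The moves alternate, so $z$ has at least two upper caps in $\Lambda_{t-1}$. By part (2) of the Landing Lemma, $d(J)=0$, and $d\ge2$ on all other sides. So $z$ has $d(J')\ge2$ lower caps in $\Lambda_t$, which proves the claim.

The same values of $d$ determine the best move at $\Lambda_t$. An upper move of $z$ to a side $J''$ gains $2d(J')-2d(J'')$. This is largest for $J''=J$ and for no other side, and then it is at least 4. Lower moves of $z$ gain nothing, since $z$ has no upper caps.

So the algorithm passes through $\Lambda_N,\ldots,\Lambda_1$. As $\Lambda_1\ne E$, it makes at least one more move. ∎

It remains to see that short words can hide long walks.

**Lemma 3.6.** *The braid $\beta_m$ is a walk of length at least $F_{2m+2}/3$.*

*Proof.* In $B_4$, the braids in which the fourth puncture traces a loop while the other three stand still form a free group. It has the basis
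$$x_1=\sigma_3\sigma_2\sigma_1^2\sigma_2^{-1}\sigma_3^{-1},\qquad x_2=\sigma_3\sigma_2^2\sigma_3^{-1},\qquad x_3=\sigma_3^2 .$$
The word of a loop in this basis is read from its crossings with three vertical rays, one leaving each fixed puncture.

For $g\in B_3$ put $y_i=gx_ig^{-1}$. By the braid relations, multiplying $g$ on the right by $\sigma_1^{-1}$ or by $\sigma_2$ changes $(y_1,y_2,y_3)$ to
$$(y_1y_2y_1^{-1},\,y_1,\,y_3)\qquad\text{or}\qquad(y_1,\,y_3,\,y_3^{-1}y_2y_3),$$
respectively. Send $x_1,x_2,x_3$ to the reflections of $\mathbb R$ with centres $-1,0,1$. Then each $y_i$ goes to a reflection, and the two operations change the triple of centres $(p,q,r)$ to
$$(2p-q,\,p,\,r)\qquad\text{or}\qquad(p,\,r,\,2r-q).$$
By induction, the centres for $g=(\sigma_1^{-1}\sigma_2)^m$ are $(-F_{2m+1},F_{2m},F_{2m+2})$. So the image of $y_3$ moves $0$ to $2F_{2m+2}$. Each of the three generating reflections changes the absolute value of a point by at most 2. Hence every word for $y_3$ in the $x_i^{\pm1}$ has at least $F_{2m+2}$ letters.

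Represent $y_3$ by a loop that meets the axis as few times as possible. It consists of $N$ arcs, alternately upper and lower, each joining two different segments. Each arc can be drawn to cross each ray at most once, so $3N\ge F_{2m+2}$.

Finally, double the first three strands. The word $g\sigma_3^2g^{-1}$ becomes $\beta_m$, the three fixed punctures become the bonds, and the loop becomes a walk of length $N$. ∎

*Proof of Theorem 3.1.* Combine Lemmas 3.5 and 3.6, and note that each move contributes at least one letter to the output. ∎

**Corollary 3.7.** *For each $n\ge7$, the largest number of moves that relaxation makes on a word of length at most $\ell$ is $2^{\Theta(\ell)}$.*

*Proof.* Only the upper bound remains. In the Landing Lemma every arc of $\Lambda\cap H$ has an end on $L$, so $d(J)\le|\Lambda\cap L|\le\|\Lambda\|$. Thus a semicircular move, and in particular an Artin generator, at most triples the complexity. So the algorithm starts at complexity at most $(n-1)3^\ell$, and lowers it at each step. ∎

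## 4. The Case of Handle Reduction

In this section we write $a,b,c$ for $\sigma_1,\sigma_2,\sigma_3$, and $A,B,C$ for their inverses. Set
$$w_m=(cba\,abc)^m\;a^{2m}B^{2m}\;(CBA\,ABC)^m .$$
This word has length $16m$, and is a positive word followed by a negative word.

**Theorem 4.1.** *Every complete sequence of handle reductions of $w_m$ reduces exactly $2m^3+3m^2+2m$ handles of index 1. Hence Conjecture 2.5 is false for every $n\ge4$, for every rule of choosing the next handle.*

No reduction introduces a letter beyond $c$, so we may take $n=4$.

**Discussion 4.2.** In $cba\,abc$ the fourth strand circles the other three. This braid commutes with $u=a^{2m}B^{2m}$, so $w_m$ equals $u$ as a braid. Handle reduction discovers this by carrying the fourth strand around $u$, a total of $m$ times.

Carrying it across $u$ from left to right is cheap. But reductions only push strands to the right, so on the way back it is the three strands of $u$ that have to move. That takes quadratically many steps, and rewrites $u$ as a negative word times a positive word. The algorithm then reduces this product back to the original form of $u$, so the next turn costs just as much.

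We first dispose of the handles of index 3. Then we follow one particular order of reductions, and finally we show that the order does not matter.

**Definition 4.3.** Two words are *similar* if they are related by inserting or deleting $cC$ and $Cc$, and by commuting $c^{\pm1}$ with $a^{\pm1}$. A similarity class records the sequence of letters $a^{\pm1},b^{\pm1}$, together with the total exponent of $c$ in each of the intervals into which the letters $b^{\pm1}$ cut the word.

In either version of Definition 2.4, reducing a $\sigma_3$-handle does not change the similarity class. The other two kinds of reduction are the same in both versions, and their effect on a class is well defined.

A *2-move* reduces a $\sigma_2$-handle. For any integer $r$, it reads
$$b\,c^r B\to C\,b^r c\qquad\text{or}\qquad B\,c^r b\to c\,b^r C .$$
A *1-move* reduces a $\sigma_1$-handle. We shall only meet the form
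$$a\,v\,A\ \to\ v\text{ with each }b^{\pm1}\text{ replaced by }Ba^{\pm1}b,$$
where $v$ has no $a^{\pm1}$ and does not contain both $b$ and $B$. Indeed, in $w_m$ every $a$ precedes every $A$, and both moves preserve this property. So there is never more than one $\sigma_1$-handle. We call a 1-move *empty* if $v$ has no $b^{\pm1}$.

From now on words are taken up to similarity. The *eager order* makes a 1-move only when no 2-move is available. The next three lemmas follow the eager order.

**Lemma 4.4** (Unwinding). *For $k\ge2$, a sequence of 2-moves and $2k+1$ non-empty 1-moves gives*
$$abc\cdot a^kB^k\cdot CBA\ \longrightarrow\ CBBC\cdot abc\cdot a^{k-2}B^{k-2}\cdot CBA\cdot bccb .$$

*Proof.* There are six stages.

1. The handle $a\cdot B^kCB\cdot A$ becomes $(BAb)^k\,C\,BAb$. We cancel the pairs $bB$ and apply $bCB\to CBc$. The word is now
$$abc\cdot a^{k-1}\cdot BA^k\cdot CBc\,Ab .$$

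2. We apply $aBA\to BAb$ a total of $k-1$ times, getting
$$abc\cdot BA\cdot b^{k-1}A^{k-1}\cdot CBc\,Ab .$$

3. We apply $bcB\to Cbc$, and then $a\cdot Cbc\cdot A\to CB\,abc$, getting
$$CB\cdot abc\cdot b^{k-1}A^{k-1}\cdot CBc\,Ab .$$

4. The handle $a\cdot bc\,b^{k-1}\cdot A$ becomes $Bab\,c\,(Bab)^{k-1}$. We cancel the pairs $bB$ and apply $bcB\to Cbc$, getting
$$CBB\cdot aCbc\cdot a^{k-1}b\,A^{k-2}\cdot CBc\,Ab .$$

5. We apply $abA\to Bab$ a total of $k-2$ times, getting
$$CBB\cdot aCbc\cdot a^{k-2}B^{k-2}\cdot ab\,CBc\,Ab .$$

6. We apply $bCB\to CBc$, and then $a\cdot CBcc\cdot A\to CBA\,bcc$, getting
$$CBB\cdot aCbc\cdot a^{k-2}B^{k-2}\cdot CBA\cdot bccb .$$

The last word is similar to the one in the statement. The number of 1-moves is $1+(k-1)+1+1+(k-2)+1=2k+1$. ∎

**Lemma 4.5** (Rewinding). *For $s\ge0$, 2-moves alone give*
$$CBBC\cdot b^sC^s\cdot bccb\ \longrightarrow\ b^{s+2}C^{s+2}.$$

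*Proof.* We have
$$\begin{aligned}
CB\cdot BC\,b^s\cdot C^s\,bccb
&\to CB\,c^s\cdot BC^{s+1}b\cdot ccb &&\text{by } BCb\to cBC,\ s\text{ times},\\
&\to CB\,c^{s+1}\cdot B^{s+1}\,cb &&\text{by } BC^{s+1}b\to cB^{s+1}C,\\
&\to C\cdot B\,c^{s+2}b\cdot C^{s+1} &&\text{by } Bcb\to cbC,\ s+1\text{ times},\\
&\to b^{s+2}C^{s+2} &&\text{by } Bc^{s+2}b\to cb^{s+2}C.
\end{aligned}$$
∎

**Lemma 4.6** (One Turn). *Let $u=a^{2m}B^{2m}$. The eager order takes $cba\,abc\cdot u\cdot CBA\,ABC$ to $u$, and the number of 1-moves it makes is $2m^2+3m+2$. Exactly one of these is empty.*

*Proof.* Apply the Unwinding Lemma for $k=2m,2m-2,\ldots,2$. The number of 1-moves is $\sum_{i=1}^m(4i+1)=2m^2+3m$, and the result is
$$cba\cdot(CBBC)^m\cdot abc\,CBA\cdot(bccb)^m\cdot ABC .$$
A 2-move turns $abc\,CBA$ into $aA$, which the empty 1-move deletes. Then $m$ applications of the Rewinding Lemma give $cba\cdot b^{2m}C^{2m}\cdot ABC$. One more 1-move, followed by 2-moves, gives
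$$cb\,(Bab)^{2m}\,C^{2m}\,BC\ \to\ c\,a^{2m}\cdot bC^{2m}B\cdot C\ \to\ c\,a^{2m}\,CB^{2m}c\,C,$$
and this is similar to $u$. ∎

The letters of $w_m$ outside this subword take no part in these moves. Those on the left are all positive and those on the right are all negative. Moreover, until the last 1-move, the subword keeps its initial $cba$ and its final $ABC$. After that move it gives rise to no 2-moves besides those displayed. So the eager order reduces $w_m$ by applying Lemma 4.6 $m$ times.

**Lemma 4.7** (Order). *Every complete sequence of handle reductions of $w_m$ makes as many 1-moves as the eager order does.*

*Proof.* The letters $a^{\pm1}$ cut a word into *cells*. The cell between the last $a$ and the first $A$ is the *central* one. Call a cell a *peak* if all its letters $b$ precede all its letters $B$, and a *valley* if all its letters $B$ precede all its letters $b$.

In a peak or a valley at most one 2-move is available, and it leaves a cell of the same kind. So if all cells of a word $W$ are peaks or valleys, then making 2-moves until none is left has a unique result. We call it $\overline W$.

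In $w_m$, mark the first $a$ of each factor $cba\,abc$ and the second $A$ of each factor $CBA\,ABC$. We prove the following for every word $W$ in any reduction sequence, by induction along the sequence.

1. Every cell is a peak, except that the central cell may be a valley.
2. A non-central cell that immediately follows a marked $a$ contains no $b$. A non-central cell that immediately precedes a marked $A$ contains no $B$.
3. $\overline W$ is the word that the eager order reaches after the same number of 1-moves and all the 2-moves that follow them.

These hold for $w_m$, and 2-moves preserve them. Consider a 1-move $W\to W'$. Since it is permitted, no 2-move is available in the central cell. So that cell is the same in $W$ and in $\overline W$, and by (3) our move is the next 1-move of the eager order.

Suppose the move is not empty. Ignoring powers of $c$, it appends $B$ to the cell on the left of the handle and prepends $b$ to the cell on its right. The new cells between these have the form $bc^rB$. All these cells are peaks, so (1) holds for $W'$. So does (2): a cell following a surviving marked $a$ can only receive a $B$, and a cell preceding a surviving marked $A$ can only receive a $b$.

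Suppose the move is empty. By the proof of Lemma 4.6, the cell on the left of the handle follows a marked $a$, and the cell on its right precedes a marked $A$. By (2), the two merge into a valley, which is the new central cell. So again (1) and (2) hold for $W'$.

In both cases, the 2-moves leading from $W$ to $\overline W$ take place outside the central cell, so they can also be made in $W'$. They lead to the word obtained from $\overline W$ by the 1-move. As $\overline{W'}$ is unique, (3) holds for $W'$.

Finally, 2-moves do not affect the letters $a^{\pm1}$. So by (3), $W$ has a $\sigma_1$-handle exactly when the eager order has another 1-move to make. ∎

*Proof of Theorem 4.1.* By Lemma 4.6, the number of 1-moves in the eager order is $m(2m^2+3m+2)$. Now apply the Order Lemma. ∎

## 5. Comments on Variants

**Remark 5.1.** The moves forced by the Retracing Lemma have $d(J)=0$, so they slide $z$ along an arc disjoint from the diagram. Theorem 3.1 therefore also holds if the algorithm considers only slides of this kind.

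**Remark 5.2.** Wiest also defines a $\sigma_1$-consistent algorithm, in which the moves are restricted so that $\sigma_1$ appears in the output with only one sign. It too is exponential, for $n\ge9$. Place $\beta_m$ on strands $3,\ldots,9$ and multiply it by $\sigma_1$. The segment between the first two punctures meets the diagram once, so their moves gain at most 2. The proof of the Retracing Lemma goes through unchanged. None of the forced moves involves $\sigma_1$, so none is forbidden.

**Remark 5.3.** Theorem 4.1 counts only handles of index 1. So it does not help to stop as soon as $\sigma_1$ appears with a single sign, or to treat the other reductions as free. Nor does it help to reduce the two halves of the word first, since neither half of $w_m$ has a handle.

**Remark 5.4.** Both families consist of reducible braids, and keep a fixed system of curves invariant over long stretches. Random words rarely do this, which may be why experiments did not reveal them.

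## 6. A Small Computation

Here is the reduction of $w_1$, done by hand with Definition 2.4, always choosing the handle that ends first. These are actual words, not similarity classes. We list the word just before each reduction of index 1, with the handle in brackets.

| Step | Word |
|---|---|
| 1 | $cba\ abc\ a\ [aBBCBA]\ ABC$ |
| 2 | $cba\ abc\ [aBA]\ bBA\ bCB\ Ab\ ABC$ |
| 3 | $cba\ [aCbcA]\ bbBA\ bCB\ Ab\ ABC$ |
| 4 | $cba\ CB\ [abcbA]\ bCB\ Ab\ ABC$ |
| 5 | $cba\ CBB\ aCbc\ [aCBccA]\ b\ ABC$ |
| 6 | $cba\ CBB\ [aCA]\ bccb\ ABC$ |
| 7 | $cb\ [abbCCA]\ BC$ |
| end | $c\,aa\,C\,BB$ |

There are $2+3+2=7$ such reductions, as Theorem 4.1 predicts.

For a sense of scale on the other side, $\beta_{40}$ has 644 letters, and by Theorem 3.1 relaxation makes more than $10^{16}$ moves on it.

## 7. Earlier Work and Open Ends

### 7.1. Earlier Work

We know of no earlier superquadratic lower bound for handle reduction, and of no earlier superlinear lower bound for the output of Wiest's algorithm. Both algorithms are treated in [DDRW], and [De2] compares handle reduction with other solutions of the word problem.

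Wiest [Wi, Theorem 5.1] proved that on three strands his $\sigma_1$-consistent algorithm outputs words of minimal length. Dehornoy and Wiest [DeW] disproved a related conjecture, on the lengths of words obtained by word reversing and monotone equivalence. Those moves are more general than handle reduction.

Other algorithms are known to be efficient. Dynnikov and Wiest [DyW] recover a braid from its curve diagram in polynomial time by a differently organized relaxation. Fromentin [Fr] proved that every braid has a $\sigma$-definite word of linearly bounded length. Jugé [Ju] proved that the normal form given by another relaxation rule is regular. Our examples concern the two algorithms of Section 2 and do not conflict with these results.

Several of our ingredients are classical. Untangling a diagram by sliding a puncture out of a bigon comes from [FGRRW] and [Wi]. Lemma 3.6 is an instance of the familiar exponential growth in Artin's combing [Ar], and its reflections amount to the Burau representation at $-1$. The quadratic cost of rewriting a word as a fraction is familiar from Dehornoy's subword reversing. What is new here is the use of pairs to force relaxation to comb, and the cycle that makes handle reduction pay the quadratic cost over and over.

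### 7.2. Open Ends

For handle reduction on a fixed number of strands, the worst case now lies between cubic and exponential, and we have not closed this gap. Dehornoy also conjectured that the intermediate words have linear length, and we neither prove nor refute that. Conjecture 2.3 is untouched for $4\le n\le6$.

Finally, extraction in [BDV] uses a different complexity and moves one crossing at a time, so Theorem 3.1 does not apply to it. We do not know whether its "special words" always have linearly bounded length.
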